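\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Def}[Theo]{Definition}
\newtheorem{Ex}[Theo]{Example}
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{Rem}[Theo]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{odd}}

\title[$K$-Theory of Algebras over the Spectral Lie Operad]{On the Odd Primary $K$-Theory and $E$-Theory of Free Algebras over the Spectral Lie Operad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kjaer computed the mod $p$ homology of the free spectral Lie algebra on any spectrum, for odd primes $p$. Brantner computed its Morava $E$-theory when the $E$-theory of the generating spectrum is flat. We extend these computations to spectra with torsion. We determine the $p$-complete $K$-theory of the free algebra on every spectrum with finite mod $p$ $K$-theory and, for $p\geq5$, the mod $p$ $K$-theory of the free algebra on every spectrum. The formula holds in Morava $E$-theory of any height for finite wedges of spheres and Moore spectra, and for all finite spectra after localizing at the prime ideal $(p)$.
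\end{abstract}
\maketitle

\section*{Introduction}
The derivatives $\partial_n$ of the identity functor on pointed spaces form the spectral Lie operad \cite{Chi05}. The free algebra on a spectrum $X$ is $\mathbb{P}(X)=\bigvee_n\D_n(X)$, where $\D_n(X)=(\partial_n\wedge X^{\wedge n})_{h\Sigma_n}$. These spectra are the layers of the Goodwillie tower, so their homology is an input for computing unstable homotopy groups. Their $K$-theory and Morava $E$-theory play the same role for periodic homotopy groups.

Building on the case of spheres \cite{AM99}, Kjaer \cite[Thm.~4.2 of the arXiv version]{Kja18} showed that for $p$ odd and any $X$ the mod $p$ homology of $\mathbb{P}(X)$ has a basis of power operations applied to Lie words. The prime $2$ is due to Antol\'in Camarena \cite{Cam20}, and the odd primary relations were found by Konovalov \cite{Kon23}. Brantner \cite{Bra17} proved a theorem of the same shape for Morava $E$-theory, including $p$-complete $K$-theory, under the assumption that the $E$-theory of $X$ is flat. All of these computations reduce to wedges of spheres. Once the $K$-theory of $X$ has torsion there is no such reduction. Brantner and Heuts \cite{BH20} studied the layers of a Moore space through the cell filtration, and showed that infinitely many of them are $v_1$-periodically nontrivial.

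In this paper we carry out the computation in the presence of torsion. Let $X$ be any spectrum with finite mod $p$ $K$-theory. Choose a minimal chain complex $C$ whose homology is the $p$-complete $K$-theory of $\Sigma^{-1}X$, and let $\Lambda_n$ be the homology of the weight $n$ part of the ordinary free differential graded Lie algebra on $C$. We prove that
\[
K^\wedge_*\D_n(X)\;\cong\;\Sigma\Lambda_n\;\oplus\;\Lambda^{\ev}_{n/p}\;\oplus\;p\Lambda^{\od}_{n/p},
\]
where the last two terms are absent if $p\nmid n$. The groups $\Lambda_n$ are known from the work of Cohen, Moore and Neisendorfer \cite{CMN79}. Thus the answer again consists of power operations applied to Lie words, but on odd classes the operation lowers the order of torsion. McClure \cite{McC86} found a similar effect for free $E_\infty$-algebras. Our main result, Theorem \ref{Main}, gives the corresponding formula at every height. Theorem \ref{ModP} gives the mod $p$ $K$-theory of $\mathbb{P}(X)$ for $p\geq5$ with no hypothesis on $X$. It depends on the mod $p$ $K$-theory of $X$ and the first Bockstein, and on nothing else.

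In section 1 we collect the algebra and the filtrations that we need. In section 2 we recall Brantner's operations, prove that the higher ones are generated by those applied to classes of weight $p$, and realize the torsion in the free Lie algebra by maps out of Moore modules. The last step follows the treatment of Samelson products in \cite{CMN79}. In section 3 we determine the attaching maps between the operations on the two cells of a Moore module. The idea of comparing Moore spaces of different orders is borrowed from Neisendorfer \cite{Nei99}, and the modules of section 3.2 are analogues of Anick's spaces \cite{Ani93}. The main result is stated and proved in section 4, which ends with the cases that remain open.

\section{Preliminaries}
Throughout, $p$ is an odd prime. Let $E$ be a Morava $E$-theory of height $h\geq1$, with formal group $\G$ over $E_0$. For $h=1$ we take $E=KU^\wedge_p$. A \emph{module} is a $K(h)$-local $E$-module, and $E^\wedge_*X=\pi_*L_{K(h)}(E\wedge X)$. We fix a unit in $\pi_2E$ and grade homotopy groups modulo $2$. The $E_0$-module $E^\wedge_*X$ is finitely generated exactly when $K(h)_*X$ is finite dimensional \cite[\S8]{HS99}.

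\subsection{The Spectral Lie Operad}
We work with the unshifted operad $\mathbb{L}_n=\partial_n\wedge S^{n-1}$, where $S^{n-1}$ is the sphere of the reduced permutation representation. Each $\mathbb{L}_n$ is a wedge of $0$-spheres, and $\pi_0\mathbb{L}_*$ is the ordinary Lie operad. Put
\[
L_n(M)=(\mathbb{L}_n\wedge M^{\otimes n})_{h\Sigma_n}.
\]
This makes sense for spectra, for modules and for filtered objects, and it commutes with symmetric monoidal functors that preserve colimits. We regard the free Lie algebra $L(M)=\{L_n(M)\}_{n\geq1}$ as graded by the weight $n$. For $M=L_{K(h)}(E\wedge\Sigma^{-1}X)$ we have
\[
E^\wedge_*\D_n(X)\cong\Sigma\,\pi_*L_n(M).
\]

For a chain complex $C$ of free modules, $\Lie(C)=\bigoplus_n\Lie_n(C)$ denotes the differential graded Lie subalgebra of the tensor algebra generated by $C$.

\begin{Theo}[Hilton--Milnor splitting, \cite{AB21}]\label{HM}
Let $\omega$ run through the basic Lie words in $m$ letters. Let $\omega(M)$ be the tensor product obtained by substituting $M_1,\ldots,M_m$ for the letters. The iterated brackets induce an equivalence
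\[
\bigoplus_\omega L(\omega(M))\simeq L(M_1\oplus\cdots\oplus M_m),
\]
where $\omega(M)$ has weight the length of $\omega$.
\end{Theo}
This comes from an equivariant decomposition of the $\mathbb{L}_n$, so it holds for modules as well as spectra. Its classical algebraic form is the isomorphism of chain complexes $\bigoplus_\omega\Lie(\omega(C))\cong\Lie(C_1\oplus\cdots\oplus C_m)$.

\begin{Def}
An elementary complex is either $\Z_{(p)}$ in a single degree, or is free over $\Z_{(p)}$ on $u,v$ with $dv=p^ru$ and $r\geq1$. A minimal complex is a finite sum $C$ of elementary complexes. We write $M(C)$ for the corresponding sum of shifts of $E$ and $E/p^r$.
\end{Def}
Tensor products of minimal complexes are minimal, and $M(C\otimes C')\simeq M(C)\otimes M(C')$, because $p^s$ is null on $E/p^r$ for $s\geq r$.

\subsubsection*{The Free Lie Algebra on Two Cells}
Give $\Lie(u,v)$ over $\Z_{(p)}$ the differential $d_0v=u$, and grade it by the numbers of $u$'s and $v$'s. For an even element $x$ put $y_j=\mathrm{ad}_x^{j-1}(d_0x)$ and, for $k\geq1$,
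\[
\tau_k(x)=y_{p^k},\qquad \sigma_k(x)=\frac12\sum_{j=1}^{p^k-1}\frac1p\binom{p^k}{j}[y_j,y_{p^k-j}].
\]
Induction on $m$ gives $d_0y_m=\frac12\sum_{0<j<m}\binom mj[y_j,y_{m-j}]$, so that
\begin{equation}\label{tau}
d_0\tau_k(x)=p\,\sigma_k(x).
\end{equation}
This uses only antisymmetry, the Jacobi identity and the Leibniz rule.

\begin{Lem}[Cohen--Moore--Neisendorfer]\label{CMN}
The complex $(\Lie(u,v),d_0)$ is a direct sum of complexes on two homogeneous generators $w,z$, each of one of the following types:
\begin{enumerate}
\item[(i)] $d_0w=z$;
\item[(ii)] $w=\tau_k(x)$, $z=\sigma_k(x)$ and $d_0w=pz$.
\end{enumerate}
There is one summand of type (ii) for each $k\geq1$ and each summand of type (i) whose top generator $x$ is even.
\end{Lem}
\begin{proof}
Modulo $p$, write the complex as the sum of its homology and an acyclic complex, and choose a homogeneous basis of pairs $w,d_0w$ for the latter. By \cite[Prop.~4.9]{CMN79} the classes $\tau_k(w),\sigma_k(w)$, for $w$ even, are a basis of the homology. Lift each $w$ to $\Z_{(p)}$, and apply Nakayama's lemma and (\ref{tau}).
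\end{proof}
Lemma \ref{CMN} and the algebraic Hilton--Milnor splitting determine $H_*\Lie_n(C)$ for every minimal complex $C$, by induction on $n$.

\subsection{Computational Methods}
A filtered object $N$ is a sequence $\cdots\to N_{s-1}\to N_s\to\cdots$ which is zero for small $s$ and constant for large $s$. Both the colimit and the associated graded are symmetric monoidal for the Day convolution. So a filtration of $M$ gives one of $L_n(M)$, and $\gr L_n(M)\simeq L_n(\gr M)$. A filtered map is an equivalence if it is one on $\gr$.

For $q=p^r$ with $r\geq0$, let $P^a_s(q)$ be the filtered Moore object with a top cell $v$ in degree $a$ and filtration $s$, attached by $q$ to a bottom cell $u$ in filtration $s-1$. It is defined over the sphere spectrum. We also write $u$ and $v$ for the free modules of rank one on these cells, and we omit $a$ and $s$ when they are clear. There are filtered maps
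\[
\phi:P(1)\to P(q),\qquad \chi:P(q)\to P(1),
\]
where $\phi$ is $q$ on $u$ and $1$ on $v$, while $\chi$ is $1$ on $u$ and $q$ on $v$. A pair $w\in\pi_a\gr_sN$, $z\in\pi_{a-1}N_{s-1}$ is the image of $v,u$ under some filtered map $P^a_s(q)\to N$ if and only if $\partial w=qz$.

\begin{Lem}\label{Chain}
Let $R$ be a connective commutative ring spectrum with $\pi_0R=\Z_{(p)}$ and $\pi_iR=0$ for $0<i\leq m$. Let $N,N'$ be filtered $R$-modules whose $s$th graded pieces are finite wedges of $\Sigma^sR$, and vanish outside a common set of $m+1$ consecutive values of $s$. Then homotopy classes of filtered maps $N\to N'$ correspond bijectively to maps of cellular chain complexes.
\end{Lem}
\begin{proof}
The spectrum of filtered maps has a finite filtration whose $j$th layer, for $0\leq j\leq m$, is $\bigoplus_s\mathrm{map}(\gr_sN,\gr_{s-j}N')$. This is a wedge of copies of $\Sigma^{-j}R$. Only the layer $j=0$ has homotopy in degree $0$, and only $j=1$ has homotopy in degree $-1$. The boundary map between these two groups is the commutator with the cellular differentials.
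\end{proof}

\section{Homology Operations}
\subsection{Power Operations}
Put $\HH_k=\pi_{-k}L_{p^k}(E)$, so that $\HH_0=E_0$. An element $\xi\in\HH_k$ defines an operation of degree $-k$ on the even homotopy of any Lie algebra $\mathfrak g$ in modules.

The loop object $\Omega\mathfrak g$ is a Lie algebra with underlying module $\Sigma^{-1}\mathfrak g$. The \emph{suspension} is the map of Lie algebras $L(\Sigma^{-1}M)\to\Omega L(M)$ which is the identity in weight one. If $\Sigma^{-1}M$ is a single even cell, the suspension is an equivalence in weight $p^k$, by the EHP sequence \cite{AM99}. We use this to let $\HH_k$ act on odd classes. In other words, $\xi$ acts on an odd class of $\mathfrak g$ as it acts on the corresponding even class of $\Omega\mathfrak g$. The suspension from an odd cell to an even cell then becomes an $E_0$-linear map
\[
e:\HH_k\to\HH_k,
\]
which is the identity for $k=0$.

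These modules have an algebraic description. Let $S_k$ be the finite $E_0$-algebra classifying chains of subgroups $0=G_0\subset G_1\subset\cdots\subset G_k\subset\G$ with $G_i$ of order $p^i$. For $0<i<k$ let $S_{k,i}\subset S_k$ be the image of the ring classifying such chains with $G_i$ omitted. Let $b_i$ be the derivative at the origin of $\G\to\G/G_i$, in a coordinate on $\G$ and its norm. It depends only on $G_i$, and $b_0=1$.

The next theorem is Brantner's \cite[Ch.~4]{Bra17}; see also \cite[\S4]{BHK24}. He describes $\HH_k$ as an Ext group over the ring of additive power operations, and composition as the Yoneda product preceded by a suspension. We have written these Ext groups out using the theorems of Strickland \cite{Str98} and Rezk \cite{Rez12}, as in \cite{BR20}.

\begin{Theo}[Brantner]\label{Bra}
\begin{enumerate}
\item $\HH_k$ is finitely generated and free over $E_0$, and is zero for $k>h$. The operations are additive.
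\item Let $C$ be a minimal complex with zero differential, and let $\{w\}$ be any homogeneous basis of $\Lie(C)$. Then $\pi_*L(M(C))=\bigoplus_{w,k}\HH_k(w)$, and each $\HH_k(w)$ is a copy of $\HH_k$.
\item $\HH_k\cong S_k/\sum_{0<i<k}S_{k,i}$. Up to a unit, $e$ is multiplication by $b_k$. For $t\in E_0$ we have $\xi(tx)=(\psi(t)\xi)(x)$, where $\psi$ classifies $\G/G_k$.
\item For $k\geq2$, the composite operations $x\mapsto\xi(\eta(x))$ on even classes, with $\xi\in\HH_{k-1}$ and $\eta\in\HH_1$, span the image of $b_{k-1}S_k$ in $\HH_k$.
\end{enumerate}
\end{Theo}
The factor $b_{k-1}$ in (4) is the suspension of $\xi$. Multiplication by $p^k$ on $\G$ factors through $\G/G_k$, so $b_k$ divides $p^k$ in the ring classifying $G_k$. Hence $e$ is injective, and $p\HH_1\subset e\HH_1$. For $h=1$ we have $\HH_1=\Z_p$, and $e$ is $p$ times a unit. The next two lemmas are needed only for $h\geq2$.

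\begin{Lem}\label{Gen}
The composites in Theorem \ref{Bra}(4) span all of $\HH_k$.
\end{Lem}
\begin{proof}
Fix $0<i<k$ and write $b_i=b_{i-1}a_i$, where $a_i$ is the derivative of the degree $p$ isogeny $\G/G_{i-1}\to\G/G_i$. Over $S_k/(a_i)$ we have $p=0$, since $a_i$ divides $p$. An isogeny with zero derivative in characteristic $p$ factors through the Frobenius. So $G_i/G_{i-1}$ is the Frobenius kernel there, and $G_i$ is determined by $G_{i-1}$. Forgetting $G_i$ is therefore a finite monomorphism on this locus, hence a closed immersion. This says that $S_k=a_iS_k+S_{k,i}$. As $b_{i-1}\in S_{k,i}$, we get
\[
b_{i-1}S_k\subset b_iS_k+S_{k,i}.
\]
Taking $i=1,\ldots,k-1$ in turn gives $S_k=b_{k-1}S_k+\sum_iS_{k,i}$.
\end{proof}

For an $E_0$-module, the subscript $(p)$ will denote localization at the prime ideal $(p)$.

\begin{Lem}\label{Loc}
Let $f:M'\to M$ be a map of modules with finitely generated homotopy. If $(\pi_*f)_{(p)}$ is an isomorphism, then so is $(\pi_*L_n(f))_{(p)}$.
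\end{Lem}
\begin{proof}
Since $E_0$ is regular local, $M$ and $M'$ have finite filtrations with finite free quotients. In particular maps between them commute with localization. So there are $g:M\to M'$ and $t\in E_0\smallsetminus(p)$ with $fg\simeq t$ and $gf\simeq t$. It is enough to show that $L_n(t)$ is invertible on $(\pi_*L_n(M))_{(p)}$, and likewise for $M'$. Multiplication by $t$ is a filtered map. By Theorem \ref{Bra}, $L_n(t)$ acts on each summand $\HH_k(w)$ of $\pi_*\gr L_n(M)$ by a power of $\psi(t)$.

Let $A$ be the ring classifying $G_k$, so that $\HH_k$ is an $A$-module and $\psi:E_0\to A$. Isogenous formal groups have the same height. Hence $\psi$ takes the maximal ideal to a set which generates an ideal of finite colength, and $\psi$ is finite. Let $\mathfrak p$ be a prime of $A$ lying over $(p)$ for the structure map. Then $A/\mathfrak p$ has dimension $h-1$. So $\psi^{-1}\mathfrak p$ is a prime of dimension $h-1$ containing $p$, that is, $\psi^{-1}\mathfrak p=(p)$. Thus $\psi(t)$ lies in no such $\mathfrak p$, and it is a unit in $A_{(p)}$.
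\end{proof}

\subsection{The Bracket}
Let $q=p^r$ with $r\geq1$. For a filtered module $N$ put $\pi_{a,s}(N;q)=[P^a_s(q),N]$. The \emph{leading term} $\ell(f)\in\pi_a\gr_sN$ of such a class is the image of the top cell. The Bockstein $\beta$ is composition with the map $P^{a-1}_{s-1}(q)\to P^a_s(q)$ which pinches onto the top cell and then includes it as the bottom cell. We have $\beta^2=0$.

\begin{Lem}\label{Brac}
If $\mathfrak g$ is a Lie algebra in filtered modules, then $\pi_{*,*}(\mathfrak g;q)$ has a natural bilinear bracket satisfying graded antisymmetry and the Jacobi identity. The map $\beta$ is a derivation, and $\ell$ preserves brackets.
\end{Lem}
\begin{proof}
For $p\geq5$ let $R=\mathbb{S}_{(p)}$. For $p=3$ let $R$ be obtained from $\mathbb{S}_{(3)}$ by attaching an $E_\infty$-cell along $\alpha_1$. Then $\pi_iR=0$ for $0<i\leq3$, and there is a map of commutative ring spectra $R\to E$ because $\pi_3E=0$.

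Let $P=P^0_0(q)$ over $R$. On cellular chains define
\[
\Delta v=v\otimes v,\qquad \Delta u=u\otimes v+v\otimes u.
\]
This is a cocommutative and coassociative chain map, and $v\mapsto u$ is a coderivation for it. By Lemma \ref{Chain} with $m=3$, it is realized by a filtered map $\Delta:P\to P\otimes P$ for which the same identities hold up to homotopy. Extend scalars to $E$, and define $[f,g]$ by composing $(f\otimes g)\Delta$ with the bracket of $\mathfrak g$. The Lie identities follow from those of the operad $\pi_0\mathbb{L}_*$.
\end{proof}

Now let $P=P^a_0(q)$. Then $\pi_*\gr L(P)$ is torsion free and contains $\Lie(u,v)$, with a word having $j$ letters $u$ in filtration $-j$. For a summand $\lambda=(w,z)$ of Lemma \ref{CMN}, put $q_\lambda=q$ in type (i) and $q_\lambda=pq$ in type (ii). Thus $dw=q_\lambda z$ for the differential $d=qd_0$.

\begin{Prop}\label{Real}
For each summand $\lambda=(w,z)$, of weight $m$, there is a filtered map $f_\lambda:P(q_\lambda)\to L_m(P)$ which on $\gr$ takes the top cell to $w$ and the bottom cell to $z$.
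\end{Prop}
\begin{proof}
The identity of $P$ is a class $\mathbf v\in\pi_{a,0}(L(P);q)$ with $\ell(\mathbf v)=v$ and $\ell(\beta\mathbf v)=u$. Write a homogeneous $x\in\Lie(u,v)$ as a combination of brackets, and substitute $\mathbf v$ and $\beta\mathbf v$. By Lemma \ref{Brac} we obtain a class $\mathbf x$ with $\ell(\mathbf x)=x$ and $\ell(\beta\mathbf x)=d_0x$. Since $\ell(\beta\mathbf x)$ is the image of the bottom cell in $\gr$, this settles type (i).

In type (ii) let $f=\tau_k(\mathbf x)$, of filtration $s$ in $N=L_m(P)$. Let $y\in\pi_*N_{s-1}$ be the image of its bottom cell, so that $\partial w=qy$. The identity (\ref{tau}) holds for these classes, giving $\beta f=p\,\sigma_k(\mathbf x)$. As an ordinary mod $q$ homotopy class of $N_{s-1}$, the class $\beta f$ is the reduction of $y$. Mod $p$ homotopy groups are killed by $p$, so $y$ reduces to zero mod $p$, and $y=py'$ for some $y'$. Then $\partial w=pq\,y'$, which gives the map $f_\lambda$. The image of $py'$ in $\pi_*\gr_{s-1}N$ is $pz$, and this group is torsion free. So $y'$ maps to $z$.
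\end{proof}

\section{The Computation for the Moore Modules}
Let $P(q)=P^a_0(q)$, and let $F(q)$ be the fiber of the map of Lie algebras $L(P(q))\to L(v)$. There are maps of Lie algebras
\[
i_q:L(u)\to F(q),\qquad \partial_q:\Omega L(v)\to F(q).
\]
In terms of the filtered module $N=L_n(P(q))$ we have $N_{-n}=L_n(u)$ and $N_0/N_{-1}=L_n(v)$. The weight $n$ part of $F(q)$ is $N_{-1}$, the map $i_q$ is $N_{-n}\to N_{-1}$, and $\partial_q$ is the attaching map of the top graded piece.

The module underlying $P(1)$ is zero. So $\partial_1$ is an equivalence, and it identifies $i_1$ with the suspension. Naturality for $\phi$ and $\chi$, and additivity of the operations, give on homotopy groups in weight $p^k$
\begin{equation}\label{Nat}
\partial_q=\phi_*\partial_1,\qquad \partial_q\circ\mathrm{susp}=q\,i_q,\qquad \chi_*i_q=i_1.
\end{equation}

From now on $q=p^r$ with $r\geq1$. We will show that in weight $p^k$ the top graded piece is attached directly to the bottom one. The argument depends on the parity of the top cell $v$.

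\subsection{The Odd Dimensional Case}
\begin{Prop}\label{Odd}
If $v$ is odd, then $\partial_q=i_q\circ q$ on $\HH_k$.
\end{Prop}
\begin{proof}
Here $u$ is even, so the suspension is the identity of $\HH_k$. Apply (\ref{Nat}).
\end{proof}

\subsection{The Even Dimensional Case}
Now the suspension is $e$, and (\ref{Nat}) determines $\partial_q$ only on $e\HH_k$. We may take $a=0$.

\begin{Lem}\label{WeightP}
If $v$ is even, then in weight $p$ the image of $\partial_q$ on homotopy groups is contained in the image of $i_q$.
\end{Lem}
\begin{proof}
Let $W(q)=N_{-1}/N_{-p}$ be the cofiber of $i_q$ in weight $p$. By the first identity in (\ref{Nat}) it suffices to show that $\phi:W(1)\to W(q)$ is zero on homotopy groups.

This filtered map is obtained by extension of scalars from the same construction over $\mathbb{S}_{(p)}$. There the graded piece in filtration $-j$, for $0<j<p$, is
\[
(\mathbb{L}_p\wedge u^{\wedge j}\wedge v^{\wedge(p-j)})_{h(\Sigma_j\times\Sigma_{p-j})}.
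\]
The group has order prime to $p$, so this is a wedge of $(-j)$-spheres, and $\phi$ acts on it by $q^j$. Since $j\geq1$ and the cellular chains are torsion free, multiplication by $q^{j-1}$ is also a chain map. We have $\pi_i\mathbb{S}_{(p)}=0$ for $0<i\leq p-2$. So by Lemma \ref{Chain} this chain map is realized by some $\phi':W(1)\to W(q)$, and $\phi\simeq q\phi'$.

Over $E$, the module $W(1)$ is the cofiber of the suspension. Thus $\pi_*W(1)=\HH_1/e\HH_1$, which is killed by $p$. Hence $q\phi'$ is zero on homotopy groups.
\end{proof}

\begin{Prop}\label{Even}
The map $qe^{-1}$ takes $\HH_k$ into itself. If $v$ is even, then $\partial_q=i_q\circ qe^{-1}$ on $\HH_k$.
\end{Prop}
\begin{proof}
We first claim that in weight $p^k$ the image of $\partial_q$ lies in that of $i_q$. This is clear for $k=0$, and is Lemma \ref{WeightP} for $k=1$. For $k\geq2$, Lemma \ref{Gen} says that the homotopy of the Lie algebra $\Omega L(v)$ in weight $p^k$ is spanned by classes $\xi(\eta)$, where $\eta$ is an even class of weight $p$ and $\xi\in\HH_{k-1}$. Write $\partial_q\eta=i_q\zeta$. Both $\partial_q$ and $i_q$ are maps of Lie algebras, so
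\[
\partial_q(\xi(\eta))=\xi(i_q\zeta)=i_q(\xi(\zeta)).
\]
This proves the claim.

As $\HH_k$ is free, $\partial_q=i_qc$ for some endomorphism $c$ of $\HH_k$. By (\ref{Nat}) we have $i_q(ce-q)=0$. The map $i_q$ is injective, because $\chi_*i_q=e$ is. Hence $ce=q$.
\end{proof}

For a filtered Moore module $P=P^a_s(q)$, let $A_k(P)$ be the cofiber of the map of free modules
\[
\Sigma^{-1}L_{p^k}(v)\to L_{p^k}(u)
\]
given by $q$ if $v$ is odd, and by $qe^{-1}$ if $v$ is even. Place $L_{p^k}(u)$ in filtration $p^k(s-1)$ and $L_{p^k}(v)$ in filtration $p^ks$. The homotopy of $A_k(P)$ lies in degree $|u|-k$, where it is
\begin{equation}\label{Ak}
\begin{cases}\HH_k\otimes\Z/q&\text{if $u$ is even,}\\ \HH_k/qe^{-1}\HH_k\cong e(\HH_k\otimes\Z/q)&\text{if $u$ is odd.}\end{cases}
\end{equation}
Maps out of a free module are determined by their effect on homotopy groups. So Propositions \ref{Odd} and \ref{Even}, after shifting filtrations, give a filtered map
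\[
A_k(P)\to L_{p^k}(P)
\]
which is the identity on the top and bottom graded pieces.

\begin{Cor}\label{Moore}
For $P=P^a_0(q)$ there is an equivalence of filtered modules
\[
\bigoplus_{p^k\mid n}\ \bigoplus_{\lambda}A_k(P(q_\lambda))\simeq L_n(P),
\]
where $\lambda$ runs through the summands of Lemma \ref{CMN} of weight $n/p^k$.
\end{Cor}
\begin{proof}
On each summand use the composite
\[
A_k(P(q_\lambda))\to L_{p^k}(P(q_\lambda))\xrightarrow{L_{p^k}(f_\lambda)}L_{p^k}(L_{n/p^k}(P))\to L_n(P).
\]
By Proposition \ref{Real}, for $\lambda=(w,z)$ it induces on $\pi_*\gr$ the inclusion of $\HH_k(w)\oplus\HH_k(z)$. The elements $w$ and $z$ form a basis of $\Lie(u,v)$. By Theorem \ref{Bra}(2) the sum of these maps is an equivalence on $\gr$.
\end{proof}

\section{Main Result}
\begin{Def}
For a minimal complex $C$ put $\Lambda_m=H_*\Lie_m(C)$, and
\[
\mathcal{L}_n(C)=\bigoplus_{p^k\mid n}\Sigma^{-k}\Big(\HH_k\otimes\Lambda^{\ev}_{n/p^k}\ \oplus\ e\big(\HH_k\otimes\Lambda^{\od}_{n/p^k}\big)\Big).
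\]
\end{Def}
The ring $(E_0)_{(p)}$ is a discrete valuation ring with uniformizer $p$. So if $K(h)_*X$ is finite dimensional, there is a minimal complex $C_X$, unique up to isomorphism, with
\[
(E^\wedge_*\Sigma^{-1}X)_{(p)}\cong(E_0)_{(p)}\otimes H_*C_X.
\]

\begin{Theo}\label{Main}
Let $p$ be odd, let $X$ be a spectrum with $K(h)_*X$ finite dimensional, and let $n\geq1$. There is a map of $E_0$-modules
\[
\Sigma\mathcal{L}_n(C_X)\to E^\wedge_*\D_n(X)
\]
with the following properties.
\begin{enumerate}
\item It is an isomorphism after localizing at $(p)$.
\item It is an isomorphism if $E^\wedge_*X$ is a sum of shifts of $E_0$ and of modules $E_0/p^r$.
\item For $h=1$ it is always an isomorphism, and so
\[
K^\wedge_*\D_n(X)\cong\Z_p\otimes\big(\Sigma\Lambda_n\oplus\Lambda^{\ev}_{n/p}\oplus p\Lambda^{\od}_{n/p}\big),
\]
where $\Lambda_{n/p}=0$ if $p\nmid n$.
\end{enumerate}
\end{Theo}
\begin{proof}
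We first show that $\pi_*L_n(M(C))\cong\mathcal{L}_n(C)$ for every minimal complex $C$, by induction on $n$. If $C$ has one generator this is Theorem \ref{Bra}(2). If $C$ is elementary with two generators, then $H_*\Lie(C)$ has one summand $\Z/q_\lambda$, generated by $z$, for each $\lambda=(w,z)$. The claim then follows from Corollary \ref{Moore} and (\ref{Ak}).

For a sum of elementary complexes, the two forms of Theorem \ref{HM} give
\[
L_n(M(C))\simeq\bigoplus_\omega L_{n/|\omega|}(M(\omega(C))),\qquad \mathcal{L}_n(C)\cong\bigoplus_\omega\mathcal{L}_{n/|\omega|}(\omega(C)),
\]
where the length $|\omega|$ divides $n$. The terms with $|\omega|=1$ are elementary, and the induction hypothesis applies to the others.

Now let $M=L_{K(h)}(E\wedge\Sigma^{-1}X)$, and decompose $(\pi_*M)_{(p)}$ into cyclic modules. After clearing denominators their generators lie in $\pi_*M$, and a generator of order $p^r$ is killed by $p^r$ there. This gives a map $f:M(C_X)\to M$ for which $(\pi_*f)_{(p)}$ is an isomorphism. The map of the theorem is induced by $L_n(f)$, and (1) is Lemma \ref{Loc}. Under the hypothesis of (2) we can choose $f$ to be an equivalence. For $h=1$ that hypothesis always holds. In this case $\HH_0=\HH_1=\Z_p$, the higher $\HH_k$ vanish, and $e$ is $p$ times a unit on $\HH_1$. This gives (3).
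\end{proof}

\begin{Ex}
Let $X$ be a mod $p^r$ Moore spectrum and put $m=(2^{p-1}-1)/p$. The rank of $\Lie_p(u,v)$ is $2m$. Forgetting the grading,
\[
K^\wedge_*\D_p(X)\cong\begin{cases}\Z/p^{r+1}\oplus\Z/p^{r-1}\oplus(\Z/p^r)^{m-1}&\text{if the bottom cell of $X$ is even,}\\ (\Z/p^r)^{m+1}&\text{if it is odd.}\end{cases}
\]
Comparing $r=1$ with $r=2$ shows that the mod $p$ $K$-theory of $\mathbb{P}(X)$, unlike its mod $p$ homology, is not determined by the corresponding graded vector space for $X$.
\end{Ex}

The first Bockstein supplies the missing information. Let $V=KU_*(\Sigma^{-1}X;\Z/p)$, and extend its Bockstein $\beta$ to a derivation of $\Lie(V)$. Let $Z_m$ and $Z'_m$ be the kernel and cokernel of
\[
\beta:\Lie_m(V)^{\ev}\to\Lie_m(V)^{\od},
\]
and let both be zero if $m$ is not an integer.

\begin{Theo}\label{ModP}
Let $p\geq5$. For every spectrum $X$ there is a natural exact sequence
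\[
0\to\Lie_n(V)\to KU_{*+1}(\D_n(X);\Z/p)\to\Sigma^{-1}(Z_{n/p}\oplus Z'_{n/p})\to0.
\]
\end{Theo}
\begin{proof}
Take $h=1$, and let $\theta$ generate $\HH_1$. Write $\bar\pi_*$ for mod $p$ homotopy, defined by unfiltered maps out of $P(p)$. We prove the statement for a module $M$ with $V=\bar\pi_*M$. The map $\Delta$ of Lemma \ref{Brac} gives a K\"unneth isomorphism for $\bar\pi_*$, and makes $\bar\pi_*L(M)$ a differential graded Lie algebra. For $p\geq5$, antisymmetry and the Jacobi identity are the only relations in $\Lie(V)$. So there is a natural map $\Lie(V)\to\bar\pi_*L(M)$. Call its image $B$.

\emph{Every bracket lies in $B$.} By Theorem \ref{HM}, the part of $L(M\oplus P(p))$ which is linear in $P(p)$ is $\bigoplus_mM^{\otimes m}\otimes P(p)$, mapped in by iterated brackets. So for any $b,c\in\bar\pi_*L(M)$, the bracket $[c,b]$ is a sum of terms $[x_1,[\ldots,[x_m,b']]]$ with $m\geq1$, $x_i\in V$, and $b'$ equal to $b$ or $\beta b$. This lies in $B$ when $b\in V$. In general it is a sum of brackets with one entry in $V$, so it lies in $B$ as well.

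\emph{Moore modules.} Let $M=P^a_0(q)$, and consider the mod $p$ homotopy spectral sequence of the filtration of $L(M)$. In Corollary \ref{Moore} all attaching maps are divisible by $p$, except that of $A_1(P(q_\lambda))$ when $q_\lambda=p$ and $w$ is even, which is a unit. On $\Lie(V)$ we have $\beta=(q/p)d_0$. Hence
\begin{equation}\label{Einf}
E^\infty=\Lie(V)\oplus\theta Z\oplus\theta Z'.
\end{equation}
Brackets respect the filtration, so $\Lie(V)\to\bar\pi_*L(M)$ is injective and is detected by the first summand. In particular, for $P(p)$ with even top cell, $\bar\pi_*L_p(P(p))$ is spanned by brackets.

\emph{The operation.} Let $P$ be $P(p)$ with odd top cell or $P(p^2)$ with even top cell. In both cases $A_1(P)$ is a mod $p$ Moore module. This gives a class $\rho\in\bar\pi_*L_p(P)$ which projects to $\theta v$ on the top graded piece. For an odd class $y:P(p)\to L(M)$, let $\overline Qy$ be the image of $\rho$ under the induced map of Lie algebras. For an even class $x$ with $\beta x=0$, choose a lift $P(p^2)\to L(M)$ and define $\overline Qx$ in the same way.

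The cross terms of $L_p(P\oplus P)$ consist of brackets, by Theorem \ref{HM}. So modulo $B$ the image of $\rho$ is additive in the map $P\to L(M)$. It vanishes modulo $B$ if that map factors through $P(p)$ with even top cell, by the previous step. This applies both to the difference of two lifts of $x$ and to an odd class of the form $\beta x'$. We therefore get a natural linear map
\[
\overline Q:\Sigma^{-1}(Z\oplus Z')\to\bar\pi_*L(M)/B,
\]
which multiplies weights by $p$.

It remains to show that $\Lie(V)\to B$ and $\overline Q$ are bijective. For a single cell this is Theorem \ref{Bra}(2). For a Moore module, represent a homogeneous element $w$ of $Z$ or $Z'$ by brackets in its own filtration $s$. If $w\in Z$, its Bockstein already vanishes in that filtration, so the lift can be chosen there too. The resulting map $P\to\gr_sL(M)$ factors through the top cell, because the target has torsion free homotopy. So $\overline Qw$ is detected by $\theta w$ in filtration $ps$, and (\ref{Einf}) gives the claim. Both maps are compatible with the splitting of Theorem \ref{HM}. The claim therefore follows for every $M(C)$ by induction on the weight, as in the proof of Theorem \ref{Main}. This covers all finite spectra $X$, and every term of the sequence commutes with filtered colimits in $X$.
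\end{proof}

\begin{Rem}
Several cases remain open. The map in Theorem \ref{Main} depends on choices, so we have not determined the Adams operations. For $h\geq2$ and general $X$, the theorem says nothing about classes which vanish after localizing at $(p)$. At $p=3$ Theorem \ref{Main} gives the mod $3$ $K$-groups whenever $V$ is finite, but a natural statement like Theorem \ref{ModP} would require the value of $[y,[y,y]]$ on odd mod $3$ classes. The prime $2$ is not treated.
\end{Rem}

\end{document}
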